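\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathrsfs,cite}

\newcommand{\pv}[1]{\mathbf{#1}}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\wh}{\widehat}
\newcommand{\Fr}{\widehat F}
\newcommand{\XX}{\mathscr X}
\newcommand{\YY}{\mathscr Y}
\newcommand{\ZS}{\mathscr Z}
\newcommand{\WW}{\mathscr W}
\newcommand{\J}{\mathscr J}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\p}{\varphi}
\newcommand{\inv}{^{-1}}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem{Rmk}[Thm]{Remark}
\numberwithin{equation}{section}

\title[Sofic Codes and Free Profinite Groups]{Profinite Groups Associated to Sofic Codes are Free over the Base}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
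We show that a factor code between irreducible sofic shifts induces an open homomorphism between the profinite groups attached to them by Almeida. It is injective if the entropies agree. Otherwise it is the retraction of $U\amalg F_\omega$ onto its image $U$, where $F_\omega$ is free profinite of countable rank. The index of $U$ is the class degree of the code. The freeness theorem of Costa and Steinberg corresponds to a one-point target. Our structure theorem extends to sofic extensions of arbitrary irreducible shifts and has versions for relatively free profinite semigroups. It also proves Steinberg's conjecture on the idempotents of the minimal ideal.
\end{abstract}
\maketitle

\section{Introduction}
Maximal subgroups of free profinite semigroups are closely tied to symbolic dynamics. Almeida attached to each irreducible shift $\XX$ a regular $\J$-class $J(\XX)$ of a free profinite semigroup, and hence a profinite group $G(\XX)$, whose invariance under conjugacy was proved by Costa~\cite{Costa06}. These groups are projective, by a theorem of Rhodes and Steinberg~\cite{RS}. For minimal shifts they may or may not be free, and that case has been studied in depth~\cite{Alm05,AC13,GO,ACG}.

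Steinberg~\cite{St} proved that the group of a full shift on at least two letters is free of countable rank. Costa and Steinberg~\cite{CS} extended this to all non-periodic irreducible sofic shifts; periodic shifts have free procyclic groups~\cite{AV}. Their theorem is valid in free pro-$\ov{\pv H}$ semigroups, provided that the variety of groups $\pv H$ is closed under extension, contains $\ZZ/p\ZZ$ for infinitely many primes $p$, and contains the subgroups of the syntactic semigroup of the shift. We know of no stronger published freeness theorem for non-minimal shifts. Steinberg also conjectured that freeness persists in the closed subsemigroup generated by the idempotents of the minimal ideal~\cite[Conjecture~3]{St}.

A factor code $f\colon\XX\to\YY$ induces a homomorphism $f_*\colon G(\XX)\to G(\YY)$. For non-periodic sofic shifts, the theorem of~\cite{CS} identifies both groups but says nothing about $f_*$. In this paper we determine this homomorphism (Theorem~\ref{main}). Its image $U$ is open. If $f$ is finite-to-one, then $f_*$ is injective. If not, then
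\[G(\XX)\cong U\amalg F_\omega,\]
with $F_\omega$ free of countable rank and $f_*$ the retraction onto $U$. Here $\YY$ may be \emph{any} irreducible shift, as long as $\XX$ is sofic relative to $\YY$. When $\YY$ is a point, the two alternatives are the periodic and the non-periodic case of~\cite{CS}. The second alternative has a pro-$\pv H$ version for every non-trivial $\pv H$. If $\pv H$ is closed under extension, then it holds for every closed subgroup containing the elements of $\ker f_*$ that are limits of products of idempotents of $J(\XX)$. This proves Steinberg's conjecture, which we show can fail when $\pv H$ is not closed under extension.

For sofic shifts we go on to prove that the index of $U$ is the class degree of Allahbakhshi and Quas~\cite{AQ}. Moreover, conjugacy classes of open subgroups of $G(\YY)$ classify the finite-to-one extensions of $\YY$ up to almost conjugacy over $\YY$ (Theorem~\ref{galois}). Thus $G(\YY)$ plays the role of an absolute Galois group. Related uses of finite group actions appear in the work of Adler, Kitchens and Marcus~\cite{AKM}, and in Costa's study of bifix decodings~\cite{Costa22}. We prove these last two results only over a sofic base. Also, for finite-to-one codes and proper varieties $\pv H$, we obtain only a sufficient condition for injectivity.

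As in~\cite{St,CS}, we solve embedding problems by twisting a lift with elements of the kernel. The wreath products used there are replaced by products over return words, in the spirit of the synthesis theorem~\cite{AR} and of the use of return words in~\cite{AC13}.

Section~\ref{s:prelim} fixes notation. Section~\ref{s:codes} introduces sofic codes and establishes openness and injectivity. Two tools are developed in Section~\ref{s:tools}. Section~\ref{s:main} derives the main theorem from a technical lemma, whose proof occupies Section~\ref{s:proof}. The final section treats degrees and open subgroups.

\section{Semigroups and languages}\label{s:prelim}
We refer to~\cite{Almbook,qtheor} for finite and profinite semigroups and to~\cite{RZ} for profinite groups. Alphabets are finite, and homomorphisms of profinite semigroups are continuous. The maximal subgroup at an idempotent $e$ is denoted $G_e$. We use freely that compact semigroups are stable, and that a non-empty closed subsemigroup of a profinite group is a subgroup.

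Fix a non-trivial variety $\pv H$ of finite groups. The variety of all finite groups is $\pv G$, and $\ov{\pv H}$ consists of the finite semigroups whose subgroups lie in $\pv H$. Write $\Fr(X)$ for the free pro-$\ov{\pv H}$ semigroup on $X$. It is metrizable and contains $X^+$ as a dense subsemigroup. For $\pv H=\pv G$ it is the free profinite semigroup $\wh{X^+}$.

We call a language \emph{recognizable} if it is recognized by a member of $\ov{\pv H}$. The maps $R\mapsto\ov R$ and $C\mapsto C\cap X^+$ are inverse bijections between recognizable languages and clopen subsets of $\Fr(X)$. A map from $X^+$ to a finite set is \emph{recognizable} if its fibers are. It then extends continuously to $\Fr(X)$, and we keep the same name for the extension.

Recognizable languages include the finite ones and are closed under concatenation~\cite[Chapter~IX]{Eil}. Hence products of clopen sets are clopen. This yields the following fact from~\cite{AC09}.

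\begin{Lemma}\label{split}
If $L\subseteq X^+$ and $w_1\cdots w_r\in\ov L$, then there are words $w_{i,m}$ with $\lim_m w_{i,m}=w_i$ and $w_{1,m}\cdots w_{r,m}\in L$. In particular, the closure of a factorial language is factorial.
\end{Lemma}

We write $F_\omega$ for the free pro-$\pv H$ group of countable rank, that is, on a countably infinite basis converging to $1$. Every metrizable pro-$\pv H$ group is a quotient of $F_\omega$. The symbol $\amalg$ denotes the coproduct of pro-$\pv H$ groups.

\section{Sofic codes}\label{s:codes}

\subsection{The group of an irreducible shift}
Our terminology for shifts follows~\cite{LM}. Let $\XX\subseteq X^{\ZZ}$ be an irreducible shift and $L(\XX)\subseteq X^+$ its language. The set $\ov{L(\XX)}\subseteq\Fr(X)$ contains a unique minimal $\J$-class $J(\XX)$. This class is regular, and $\ov{L(\XX)}$ is the set of factors of any of its elements~\cite[Section~3]{CS}. By compactness, an element of $\ov{L(\XX)}$ belongs to $J(\XX)$ exactly when it has every word of $L(\XX)$ as a factor. For an idempotent $e\in J(\XX)$, stability gives
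\begin{equation}\label{Ge}
G_e=\ov{L(\XX)}\cap e\Fr(X)^1\cap\Fr(X)^1e.
\end{equation}
This is the group $G(\XX)$. Let $I_e$ be the intersection of $G_e$ with the closed subsemigroup generated by the idempotents of $J(\XX)$. It is the maximal subgroup of that subsemigroup at $e$.

\begin{Lemma}\label{marker}
Let $\p\colon\Fr(X)\to S$ be a homomorphism to a finite semigroup. There is a neighborhood $W$ of $e$, on which $\p$ is constant, such that $\p(w)\in\p(G_e)$ whenever $w\in\ov{L(\XX)}$ has both a prefix and a suffix in $W$.
\end{Lemma}
\begin{proof}
Let $W$ run through a decreasing basis of clopen neighborhoods of $e$. The compact sets $\ov{L(\XX)}\cap W\Fr(X)^1\cap\Fr(X)^1W$ decrease to $G_e$, by~\eqref{Ge}. So they eventually lie in the open set $\p\inv\p(G_e)$.
\end{proof}

\begin{Lemma}\label{onto}
Let $\pi\colon\wh{X^+}\to\Fr(X)$ be the natural projection, and let $e$ be an idempotent in the $\J$-class of $\XX$ in $\wh{X^+}$. Then $\pi(e)\in J(\XX)$ and $\pi(G_e)=G_{\pi(e)}$.
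\end{Lemma}
\begin{proof}
The first assertion and the inclusion $\pi(G_e)\subseteq G_{\pi(e)}$ are clear. Let $\p\colon\Fr(X)\to S$ be a homomorphism with $S$ finite, and put $K=\p\pi(G_e)$. Apply Lemma~\ref{marker} to $\p\pi$, choose $v\in L(\XX)\cap W$, and write $\pi(e)=e_1ve_2$.

If $g\in G_{\pi(e)}$, then $g=e_1(ve_2ge_1v)e_2$. The middle factor is a limit of words of $L(\XX)$ that begin and end with $v$, so $\p$ maps it into $K$. Thus $|\p(G_{\pi(e)})|\leq|K|$, whence $\p(G_{\pi(e)})=K$. As $\p$ was arbitrary, the lemma follows.
\end{proof}

\subsection{The induced homomorphism}
All factor codes will be one-block codes, so that $f\colon\XX\to\YY$ is given by a map of alphabets $f\colon X\to Y$. This can always be arranged by passing to a higher block presentation of $\XX$, which does not change $G(\XX)$~\cite{Costa06}; see~\cite{CS21} for a functorial treatment of general codes.

Let $\XX$ and $\YY$ be irreducible. The extension $f\colon\Fr(X)\to\Fr(Y)$ maps $L(\XX)$ onto $L(\YY)$, and therefore maps $J(\XX)$ into $J(\YY)$. It restricts to a homomorphism
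\[f_*\colon G_e\longrightarrow G_{f(e)}.\]
If $e'$ is another idempotent of $J(\XX)$, then $e=st$ and $e'=ts$ for some $s\in e\Fr(X)e'$ and $t\in e'\Fr(X)e$. The isomorphisms $g\mapsto tgs$ and $g\mapsto f(t)gf(s)$ show that $f_*$ is independent of $e$ up to isomorphism. When $f(e)=f(e')$, they show that $f(G_e)$ and $f(G_{e'})$ are conjugate in $G_{f(e)}$.

\subsection{Sofic codes and replaceable pairs}
\begin{Def}[Sofic code]
A factor code $f\colon\XX\to\YY$ is \emph{sofic} if there is a sofic shift $\ZS\subseteq X^{\ZZ}$ such that $\XX=\{x\in\ZS\mid f(x)\in\YY\}$.
\end{Def}

Every factor code with sofic domain is sofic. So is the projection $\YY\times\WW\to\YY$, where $\YY$ is arbitrary and $\WW$ is sofic. For the rest of this section, $f$ is a sofic code between irreducible shifts.

Let $\Gamma$ be a finite labeled graph presenting $\ZS$. For $w\in X^+$, let $\tau(w)$ be the set of pairs of vertices $(i,j)$ joined by a path labeled $w$. For $y\in Y^+$, put
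\begin{equation}\label{mu}
\mu(y)=\bigcup_{f(w)=y}\tau(w).
\end{equation}
Both maps are homomorphisms to a finite semigroup of binary relations. They extend to $\wh{X^+}$ and $\wh{Y^+}$, where~\eqref{mu} remains valid by compactness.

A \emph{fixed point} of a relation $\epsilon$ is a vertex $k$ with $(k,k)\in\epsilon$. If $\epsilon$ is idempotent and $(i,j)\in\epsilon$, then $(i,k),(k,j)\in\epsilon$ for some fixed point $k$. Indeed, any long $\epsilon$-chain from $i$ to $j$ repeats a vertex.

The next notion is a variant of the diamonds of~\cite[Section~8.1]{LM}. It makes sense for any factor code.

\begin{Def}[Replaceable pair]
A pair $(q,p)$ of distinct words is \emph{replaceable} for $f$ if $q\in L(\XX)$, $f(p)=f(q)$, and $sqt\in L(\XX)$ implies $spt\in L(\XX)$ for all $s,t\in X^*$.
\end{Def}

\begin{Lemma}\label{pairs}
If $q\in L(\XX)$ and $p\neq q$ satisfy $f(p)=f(q)$ and $\tau(p)=\tau(q)$, then $(q,p)$ is replaceable. Moreover, $f$ has a replaceable pair if and only if it is not finite-to-one.
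\end{Lemma}
\begin{proof}
Changing an occurrence of $q$ to $p$ in a point of $\XX$ gives a point of $\ZS$ with the same image, and hence a point of $\XX$. This proves the first assertion.

If there is no replaceable pair, it follows that a word has at most $|\tau(X^+)|$ preimages in $L(\XX)$. The same bound then holds for the fibers of $f$. Conversely, let $(q,p)$ be replaceable. By irreducibility, some point of $\XX$ has infinitely many disjoint occurrences of $q$. Replacing them one at a time produces an infinite fiber.
\end{proof}

\begin{Prop}\label{open}
The image of $f_*$ is open. If $\pv H=\pv G$ and $o$ is a fixed point of $\tau(e)$, then the image contains the open subgroup
\[U_o=\{g\in G_{f(e)}\mid(o,o)\in\mu(g)\}.\]
\end{Prop}
\begin{proof}
By Lemma~\ref{onto} we may assume $\pv H=\pv G$. The idempotent relation $\tau(e)$ is non-empty, so it has a fixed point $o$. Put $\bar e=f(e)$ and $\epsilon=\mu(\bar e)$. The set $U_o$ is a clopen subsemigroup of $G_{\bar e}$ containing $\bar e$, and so is an open subgroup.

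Let $g\in U_o$. Then $g=f(w)$ with $(o,o)\in\tau(w)$, and we may assume $w=ewe$. By~\eqref{Ge} it suffices to show that $w\in\ov{L(\XX)}$. So let $R$ be a rational language with $w\in\ov R$ and $\tau(R)=\{\tau(w)\}$. We must show that $R$ meets $L(\XX)$.

The language $f(R)$ is rational and its closure contains $g=\bar eg\bar e$. Lemma~\ref{split} therefore gives a word $y_1f(r)y_2\in L(\YY)$ with $r\in R$ and $\mu(y_1)=\mu(y_2)=\epsilon$. Extend this word to a point $y\in\YY$.

Whenever $y_2y'\in L(\YY)$, this word is a factor of $\bar e$. By stability, $\epsilon=\mu(y_2y')\rho$ for some relation $\rho$. Since $(o,o)\in\epsilon$, some path starting at $o$ has a label mapping to $y_2y'$. By K\"onig's lemma, there is a right-infinite path from $o$ lying over the part of $y$ after $f(r)$. Dually, a left-infinite path ending at $o$ lies over the part before $f(r)$. Joining these by a loop at $o$ labeled $r$, we obtain a point of $\ZS$ over $y$. It belongs to $\XX$, so $r\in L(\XX)$.
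\end{proof}

\begin{Prop}\label{inj}
If $\pv H=\pv G$ and $f$ is finite-to-one, then $f_*$ is injective.
\end{Prop}
\begin{proof}
Suppose that $g\in\ker f_*$ satisfies $g\neq e$ and $\tau(g)=\tau(e)$. Choose disjoint rational languages $R,R'$ with $e\in\ov R$, $g\in\ov{R'}$ and $\tau$ constant on $R\cup R'$. Then $\ov R\cap f\inv(\ov{f(R')})$ is a neighborhood of $e$, so it contains a word $q\in L(\XX)$. We have $q\in R$ and $f(q)=f(p)$ for some $p\in R'$, contradicting Lemma~\ref{pairs}.

Thus $\tau$ is injective on $\ker f_*$, which is therefore finite. But closed subgroups of $\wh{X^+}$ are projective~\cite{RS}, and hence torsion-free.
\end{proof}

\section{Return words and embedding problems}\label{s:tools}

\subsubsection*{Products over return words}
Let $v\in X^+$. A \emph{complete return} to $v$ is a word with exactly two occurrences of $v$, one a prefix and the other a suffix. They may overlap. Let $H\in\pv H$ and let $\theta\colon X^+\to H$ be any recognizable map. For $w\in X^*$, define
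\[\Psi(w)=\theta(r_1)\cdots\theta(r_k),\]
where $r_1,\ldots,r_k$ are the complete returns occurring in $w$, listed from left to right. The empty product is $1$. Clearly
\begin{equation}\label{cocycle}
\Psi(svt)=\Psi(sv)\Psi(vt).
\end{equation}

\begin{Lemma}\label{returns}
The map $\Psi$ is recognizable. Consequently, \eqref{cocycle} holds for all $s,t\in\Fr(X)^1$.
\end{Lemma}
\begin{proof}
Choose a homomorphism $\eta_0$ from $X^+$ to a member of $\ov{\pv H}$ such that $\eta_0(w)$ determines $\theta(w)$, the prefix and suffix of $w$ of length $\min\{|v|,|w|\}$, and whether $v$ occurs in $w$. If it does occur, let $w_-$ be the shortest prefix of $w$ ending in $v$, and $w_+$ the shortest suffix beginning with $v$. By~\eqref{cocycle},
\begin{equation}\label{three}
\Psi(swt)=\Psi(sw_-)\Psi(w)\Psi(w_+t).
\end{equation}

Fix $s,t\in X^*$. The occurrences of $v$ in $sw_-$, other than the last, begin in $s$. They are therefore determined by the first $|v|$ letters of $w_-$. The last complete return, if there is one, has the form $s'w_-$ with $s'$ determined by the same data. Hence $\Psi(sw_-)$ depends only on $\eta_0(w_-)$. Dually, $\Psi(w_+t)$ depends only on $\eta_0(w_+)$.

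Next, if $v$ does not occur in $w$, then $\Psi(swt)$ depends only on $\eta_0(w)$. This is clear if $|w|<|v|$. Otherwise each occurrence of $v$ begins in $s$ or ends in $t$, but not both. These occurrences are determined by the first and last $|v|$ letters of $w$. So are all the complete returns, except possibly for one of the form $s'wt'$, and for that one $s'$ and $t'$ are so determined.

By closure under concatenation, there is a homomorphism $\eta\colon X^+\to S$, with $S\in\ov{\pv H}$, such that $\eta(w)$ determines $\eta_0(w)$ and, when they are defined, $\eta_0(w_-)$ and $\eta_0(w_+)$. We have just shown that the kernel of $w\mapsto(\eta(w),\Psi(w))$ is a congruence. It remains to check that every subgroup $P$ of the finite quotient belongs to $\pv H$.

If the words representing elements of $P$ avoid $v$, then $\Psi$ is trivial on them, and $P$ embeds in $S$. Otherwise they all contain $v$. The elements of $P$ are left and right multiples of one another, so $\eta_0(w_-)$ and $\eta_0(w_+)$ are the same for all these words. By~\eqref{three}, any two of them satisfy $\Psi(ww')=\Psi(w)c\Psi(w')$, where $c=\Psi(w_+w'_-)$ is a constant. Thus $w\mapsto(\eta(w),\Psi(w)c)$ embeds $P$ in $\eta(P)\times H\in\pv H$.
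\end{proof}

\subsubsection*{Ample subgroups}
An \emph{embedding problem} for a pro-$\pv H$ group $G$ is a pair of epimorphisms $\p\colon G\to K$ and $\alpha\colon H\to K$ with $H\in\pv H$. A \emph{lift} is a homomorphism $\psi\colon G\to H$ with $\alpha\psi=\p$. The group $G$ is \emph{$\pv H$-projective} if every embedding problem has a lift.

\begin{Def}[Ample subgroup]
A closed subgroup $D$ of $G$ is \emph{ample} if every embedding problem $(\p,\alpha)$ for $G$ has a lift $\psi$ with $\ker\alpha\subseteq\psi(D)$.
\end{Def}

Such a lift is onto, and closed subgroups containing $D$ are again ample. In verifying either property, we may replace $\p$ by any epimorphism $G\to K'$ onto a finite group through which it factors, and $H$ by $H\times_KK'$. This does not change the kernel of $\alpha$.

The next proof uses the classical monomial representation; compare~\cite{RS}.

\begin{Lemma}\label{descent}
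Suppose that $\pv H$ is closed under extension, and let $M$ be a closed subgroup of a pro-$\pv H$ group $G$. If $G$ is $\pv H$-projective, then so is $M$. If $D\leq M$ is ample in $G$, then $D$ is ample in $M$.
\end{Lemma}
\begin{proof}
Let $(\p,\alpha)$ be an embedding problem for $M$, and put $N=\ker\alpha$. By the reduction above, we may assume that $K\leq K'\in\pv H$ and that $\p$ is the restriction of an epimorphism $\p'\colon G\to K'$.

Let $T\ni1$ be a right transversal of $K$ in $K'$. Represent $k\in K'$ faithfully by the $T\times T$ monomial matrix whose $(t,u)$-entry is $tku\inv$ if this lies in $K$, and $0$ otherwise. Let $H'$ be the group of monomial matrices over $H$ that are sent to such matrices by applying $\alpha$ to each non-zero entry. The resulting epimorphism $\alpha'\colon H'\to K'$ has kernel $N^T$, so $H'\in\pv H$.

On $(\alpha')\inv(K)$, taking the $(1,1)$-entry is a homomorphism $\beta$ to $H$, with $\alpha\beta=\alpha'$ and $\beta(N^T)=N$. If $\psi'$ is a lift for $(\p',\alpha')$, then $\beta\psi'|_M$ is a lift for $(\p,\alpha)$. If moreover $\psi'(D)\supseteq N^T$, then $\beta\psi'(D)\supseteq N$.
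\end{proof}

We also need a relative form of Iwasawa's back-and-forth argument~\cite{Iw}.

\begin{Prop}\label{iwasawa}
Let $\pi\colon G\to U$ and $\rho\colon P\to U$ be epimorphisms of metrizable pro-$\pv H$ groups, where $\ker\pi$ is ample in $G$ and $P$ is $\pv H$-projective. Then there is an isomorphism $G\cong P\amalg F_\omega$ under which $\pi$ is $\rho$ on $P$ and is trivial on $F_\omega$.
\end{Prop}
\begin{proof}
Put $G_1=G$, $\pi_1=\pi$ and $G_2=P\amalg F_\omega$. Let $\pi_2\colon G_2\to U$ be the map in the statement. Its kernel is ample. Indeed, given $(\p,\alpha)$, lift $\p|_P$ by projectivity. Almost all basis elements of $F_\omega$ lie in $\ker\p$. Send finitely many of these onto $\ker\alpha$ and the rest of them to $1$, and lift the remaining basis elements arbitrarily.

Call two epimorphisms $\p_i\colon G_i\to K$ onto a finite group \emph{matched} if $(\p_1,\pi_1)$ and $(\p_2,\pi_2)$ have the same image in $K\times U$. The trivial maps are matched. Given a matched pair and an open normal subgroup $N_1\leq\ker\p_1$ of $G_1$, let $\psi_1\colon G_1\to H=G_1/N_1$ be the projection and put $V=\pi_1(N_1)$.

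The maps $\p_i'\colon G_i\to K\times U/V$ induced by $(\p_i,\pi_i)$ have a common image $K'$ and are matched. We have $\p_1'=\alpha\psi_1$ for an epimorphism $\alpha\colon H\to K'$, and
\[\ker\alpha\subseteq\psi_1(\pi_1\inv(V))=\psi_1(\ker\pi_1).\]
Ampleness gives $\psi_2\colon G_2\to H$ with $\alpha\psi_2=\p_2'$ and $\ker\alpha\subseteq\psi_2(\ker\pi_2)$. The images of the maps $(\psi_i,\pi_i)$ both contain $\ker\alpha\times1$, and they agree modulo this subgroup. Hence $(\psi_1,\psi_2)$ is a matched pair refining $(\p_1,\p_2)$.

Repeat this step, alternating the roles of $G_1$ and $G_2$ and running through countable neighborhood bases of their identities. We obtain an inverse sequence of finite groups $K_m$ and isomorphisms $\Phi_i\colon G_i\to\varprojlim K_m$. The closed subgroups $(\Phi_i,\pi_i)(G_i)$ have the same image in every $K_m\times U$, so they coincide. Therefore $\pi_2\Phi_2\inv\Phi_1=\pi_1$.
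\end{proof}

\section{Statement of the main result and a reduction}\label{s:main}

\begin{Thm}\label{main}
Let $\pv H$ be a non-trivial variety of finite groups, let $f\colon\XX\to\YY$ be a sofic code between irreducible shifts, and let $e\in J(\XX)$ be an idempotent. Then $f_*\colon G_e\to G_{f(e)}$ has open image. If $f$ is finite-to-one and $\pv H=\pv G$, then $f_*$ is injective. If $f$ is not finite-to-one, then the following hold.
\begin{enumerate}
\item The group $G_e$ is free pro-$\pv H$ of countable rank, on a basis with infinitely many elements in $\ker f_*$.
\item Suppose that $\pv H$ is closed under extension, and let $M$ be any closed subgroup with $I_e\cap\ker f_*\leq M\leq G_e$. Then $M$ is free pro-$\pv H$ of countable rank, and there is an isomorphism
\[M\cong f_*(M)\amalg F_\omega\]
that carries $f_*|_M$ to the retraction onto $f_*(M)$ killing $F_\omega$.
\end{enumerate}
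\end{Thm}

Part (2) applies in particular to $G_e$, $\ker f_*$ and $I_e$. The theorem rests on the following lemma, proved in the next section.

\begin{Lemma}\label{tech}
Let $\XX$ be any irreducible shift and $e\in J(\XX)$ an idempotent. Then $G_e$ is $\pv H$-projective. If a factor code $f\colon\XX\to\YY$ has a replaceable pair, then $I_e\cap\ker f_*$ is ample in $G_e$.
\end{Lemma}

\begin{proof}[Proof of Theorem~\ref{main}]
Openness and injectivity are Propositions~\ref{open} and~\ref{inj}. Suppose that $f$ is not finite-to-one. By Lemmas~\ref{pairs} and~\ref{tech}, $D=I_e\cap\ker f_*$ is ample in $G_e$, and hence so is $\ker f_*$. Proposition~\ref{iwasawa}, applied to $G_e\to f_*(G_e)$ with $P=F_\omega$, gives (1).

In the situation of (2), Lemma~\ref{descent} shows that $D$ is ample in $M$. So $M\to f_*(M)$ has ample kernel, and taking $P=F_\omega$ again shows that $M$ is free of countable rank. By Lemma~\ref{tech} applied to $\YY$, together with Lemma~\ref{descent}, the group $f_*(M)$ is $\pv H$-projective. We may therefore also take $P=f_*(M)$, with $\rho$ the identity.
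\end{proof}

Let $\YY$ be a point and $\XX$ an irreducible sofic shift. Then $f$ is finite-to-one only when $\XX$ is periodic. So (1) contains the non-periodic case of the theorem of~\cite{CS}, without its hypotheses on $\pv H$, and (2) gives the following. The case of a full shift is Steinberg's conjecture.

\begin{Cor}\label{conj}
Let $\pv H$ be non-trivial and closed under extension, and let $\XX$ be a non-periodic irreducible sofic shift. Let $T$ be any closed subsemigroup of $\Fr(X)$ containing the idempotents of $J(\XX)$. Then the maximal subgroup of $T$ at each of these idempotents is free pro-$\pv H$ of countable rank.
\end{Cor}

A factor code on an irreducible sofic shift is finite-to-one exactly when it preserves entropy~\cite[Section~8.1]{LM}. This gives the next statement.

\begin{Cor}
Let $\pv H=\pv G$ and let $f\colon\XX\to\YY$ be a factor code between irreducible sofic shifts. If $h(\XX)=h(\YY)$, then $f_*$ is an open embedding. Otherwise it is the retraction of $U\amalg F_\omega$ onto an open subgroup $U$ of $G(\YY)$.
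\end{Cor}

The theorem also shows that $G(\YY\times\WW)$ is free of countable rank for every irreducible $\YY$ and every infinite mixing sofic shift $\WW$. Some hypothesis on $f$ is needed, since the group of a Sturmian shift has rank two~\cite{Alm05}. The proof shows that, for (1) and (2), a replaceable pair is enough.

\begin{Rmk}
Closure under extension cannot be dropped from Corollary~\ref{conj}. Let $\pv H$ consist of the groups of exponent dividing $3$ and nilpotency class at most $2$, and let $\XX=\{a,b\}^{\ZZ}$. Put $\gamma(w)=ewe$. For words $s,t$, the element $t\gamma(st)\inv s$ is an idempotent of $J(\XX)$. Hence $\delta(s,t)=\gamma(t)\gamma(st)\inv\gamma(s)\in I_e$. Let
\[r=\gamma(aaa)\gamma(baa)\inv\gamma(bab)\gamma(aab)\inv.\]
For $(s,s',t,t')$ equal to $(a,b,aa,ab)$ or to $(aa,ba,a,b)$, we have
\[\gamma(s)\inv r\gamma(s)=\delta(s,t)\inv\delta(s',t)\delta(s',t')\inv\delta(s,t')\in I_e.\]
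Therefore $I_e$ contains the central element $c=[r,\gamma(a)]\inv[r,\gamma(aa)]$.

Let $\ell,\chi\colon G_e\to\ZZ/3\ZZ$ be the homomorphisms given by length and, up to an additive constant, by the number of occurrences of $bab$. The latter is continuous by Lemma~\ref{returns}. Then $\ell(I_e)=0$, $\ell(\gamma(a))=1$, $\ell(\gamma(aa))=2$ and $\chi(r)=1$. By Lemma~\ref{tech}, $(\ell,\chi)$ lifts to a homomorphism $\psi$ to the Heisenberg group of order $27$. We find that $\psi(c)\neq1$ and $\psi(I_e)\cong(\ZZ/3\ZZ)^2$. Thus $I_e$ is not procyclic, and it has a central element outside its closed commutator subgroup. No free pro-$\pv H$ group has both properties.
\end{Rmk}

\section{The proof of Lemma~\ref{tech}}\label{s:proof}
Write $L=L(\XX)$. Let $(\p,\alpha)$ be an embedding problem for $G_e$, and put $N=\ker\alpha$. By the reduction in Section~\ref{s:tools}, we may assume that $\p$ is the restriction of a homomorphism $\p\colon\Fr(X)\to S$, with $S$ finite and $K=\p(G_e)$. Fix $W$ as in Lemma~\ref{marker}, and fix a map $\sigma\colon S\to H$ with $\alpha\sigma(k)=k$ for $k\in K$.

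Our lifts depend on a word $v\in L\cap W$ and on a recognizable map $\nu\colon X^+\to N$. Given these, let $\Psi$ be the product over complete returns to $v$ defined by
\[\theta(w)=\nu(w)\sigma(\p(w)).\]
Write $e=e_1ve_2$ with $e_1=ee_1$ and $e_2=e_2e$, and define
\[\psi(g)=\Psi(ve_2ge_1v)\qquad(g\in G_e).\]

\begin{Prop}\label{lift}
The map $\psi$ is a homomorphism, and its composite with some inner automorphism of $H$ is a lift for $(\p,\alpha)$.
\end{Prop}
\begin{proof}
Continuity follows from Lemma~\ref{returns}. Since $gg'=ge_1ve_2g'$, equation~\eqref{cocycle} gives $\psi(gg')=\psi(g)\psi(g')$.

Suppose that $w\in L$ begins and ends with $v$, and let $r_1,\ldots,r_k$ be its complete returns. Each $\p(r_i)$ lies in $K$, by the choice of $W$. As $\p(v)=\p(e)$ is the identity of $K$, we get
\[\alpha\Psi(w)=\p(r_1)\cdots\p(r_k)=\p(w).\]
By continuity, $\alpha\Psi(w)=\p(w)$ for all $w\in\ov L$ that begin and end with $v$. This includes the factor $ve_2ge_1v$ of $g=ege$.

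The elements $\p(e_1v)$ and $\p(ve_2)$ lie in $K$, again by the choice of $W$. Their product is $\p(e_1v^2e_2)=\p(e)$. Writing $k_0=\p(e_1v)$, we conclude that $\alpha\psi(g)=k_0\inv\p(g)k_0$. Thus $g\mapsto\sigma(k_0)\psi(g)\sigma(k_0)\inv$ is a lift.
\end{proof}

This proves that $G_e$ is $\pv H$-projective. Now let $(q,p)$ be a replaceable pair for $f$, and put $D=I_e\cap\ker f_*$. As $N$ is normal, it remains to choose $v$ and $\nu$ so that $N\subseteq\psi(D)$.

To \emph{rewrite} a word is to replace an occurrence of $q$ by $p$, any finite number of times. Rewriting preserves length, image under $f$, and membership in $L$. Order $X$ so that $p$ precedes $q$ lexicographically. Each replacement then lowers the word in the lexicographic order. So every word can be rewritten to a \emph{$q$-free} one, that is, one without the factor $q$.

By irreducibility, there is a word $z\in L$ with more than $\log_2(|S||N|)$ disjoint occurrences of $q$. It can be rewritten to more than $|S||N|$ different words. Among these we can find distinct words
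\[z_i\qquad(i\in N\sqcup\{0\})\]
having the same image under $\p$. The subscript $1$ will refer to the identity of $N$.

Every word of $L$ is a factor of all words sufficiently close to $e$. We may therefore choose $v\in L\cap W$ with at least $2|z|+2$ disjoint occurrences of $q$. By irreducibility and rewriting, there are $q$-free words $s,s'$, of length at least $|v|$, with $vsz\in L$ and $zs'v\in L$. Let $x$ be the shortest suffix of $vs$ beginning with $v$, and let $x'$ be the shortest prefix of $s'v$ ending in $v$. Since $v$ occurs in neither $s$ nor $s'$, the word $x$ ends with $s$ and $x'$ begins with $s'$.

\begin{Lemma}\label{complete}
If $t,t'\in X^*$ are $q$-free, then $xz_itt'z_jx'$ is a complete return to $v$ for all $i,j$.
\end{Lemma}
\begin{proof}
The only occurrence of $v$ in $x$ is a prefix, and the only one in $x'$ is a suffix. Since $|s|,|s'|\geq|v|$, any further occurrence would lie inside $sz_itt'z_js'$. But an occurrence of $q$ in that word must meet $z_i$ or $z_j$, or cross the boundary between $t$ and $t'$. Hence the word has at most $2|z|+1$ disjoint occurrences of $q$, and $v$ is not one of its factors.
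\end{proof}

Define $\nu(w)=n$ if $w\in xz_nX^*z_1x'$ with $n\in N$, and $\nu(w)=1$ for all other words. This is well defined, because the $z_n$ are distinct words of equal length, and it is recognizable. The choice of $\psi$ is now complete, and we turn to the construction of elements of $D$.

Lemma~\ref{split}, applied to $e=e^4$, gives words $w_{1,m}w_{2,m}w_{3,m}w_{4,m}\in L$ whose four factors all converge to $e$. Since $xz$ and $zx'$ belong to $L$, for large $m$ we can write
\[w_{2,m}=c_mxzy_m,\qquad w_{3,m}=y'_mzx'c'_m.\]
Rewrite $y_m$ and $y'_m$ to $q$-free words $t_m$ and $t'_m$. After passing to a subsequence, we may suppose that $c_m,t_m,t'_m,c'_m$ converge to $c,t,t',c'\in\Fr(X)^1$. For $i\in N$ and $j\in\{0,1\}$, put
\[a_i=cxz_it,\qquad b_j=t'z_jx'c'.\]
These are limits of rewritings of $w_{2,m}$ and $w_{3,m}$, respectively. Hence $f(a_i)=f(b_j)=f(e)$. By rewriting $w_{2,m}$, or $w_{3,m}$, or both, inside the fourfold product, we see that
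\[A_i=ea_ie,\qquad B_j=eb_je,\qquad g_{ij}=ea_ib_je\]
belong to $\ov L$. By~\eqref{Ge} they lie in $G_e$, and so in $\ker f_*$.

\begin{Lemma}
The elements $d_{ij}=B_jg_{ij}\inv A_i$ belong to $D$.
\end{Lemma}
\begin{proof}
Let $u=b_jg_{ij}\inv a_i$. Then $u^2=b_jg_{ij}\inv(ea_ib_je)g_{ij}\inv a_i=u$. Moreover, $g_{ij}\inv$ is a factor of $u$, and $u$ is a factor of $eue=d_{ij}\in G_e$. So $u$ is an idempotent of $J(\XX)$, and $d_{ij}\in I_e$. Clearly $d_{ij}\in\ker f_*$.
\end{proof}

Put $r_{ij}=xz_itt'z_jx'$, so that $g_{ij}=ecr_{ij}c'e$. By Lemma~\ref{complete}, $r_{ij}$ is a limit of complete returns, and hence $\Psi(r_{ij})=\theta(r_{ij})$. The element $h_0=\sigma(\p(r_{ij}))$ does not depend on $i$ or $j$. Also $\nu(r_{i0})=1$ and $\nu(r_{i1})=i$. Setting $C=\Psi(ve_2cv)$ and $C'=\Psi(vc'e_1v)$, we obtain from~\eqref{cocycle} that
\[\psi(g_{i0})=Ch_0C',\qquad\psi(g_{i1})=C\,i\,h_0C'\qquad(i\in N).\]
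For each $n\in N$, the group $D$ contains
\[d_{10}\inv d_{n0}d_{n1}\inv d_{11}=A_1\inv\bigl(g_{10}g_{n0}\inv g_{n1}g_{11}\inv\bigr)A_1.\]
Its image under $\psi$ is $\psi(A_1)\inv CnC\inv\psi(A_1)$. The conjugating element does not depend on $n$, so these images exhaust $N$. Thus $N\subseteq\psi(D)$, and Lemma~\ref{tech} is proved.\qed

\section{Degrees and open subgroups}\label{s:degree}
Until Proposition~\ref{injH} we take $\pv H=\pv G$. Fix an irreducible sofic shift $\YY$ and an idempotent $\bar e\in J(\YY)$, and write $G=G_{\bar e}$.

Let $\Gamma$ be a strongly connected graph with edge set $X$, presenting $\YY$ by means of a labeling $f\colon X\to Y$. Let $\XX$ be its edge shift. Define $\tau$ and $\mu$ as before, with each edge labeled by itself for the purposes of $\tau$.

A \emph{transition block} consists of a word $y\in L(\YY)$, an interior position $n$ and a set $B$ of edges with the following property. For each path labeled $y$ there is a path labeled $y$, with the same first and last edges, whose $n$th edge lies in $B$. By~\cite[Section~4]{AQ}, the least possible value of $|B|$ is the \emph{class degree} of $f$. If $f$ is finite-to-one, then this equals its \emph{degree}, the number of preimages of a doubly transitive point.

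The next argument is modeled on the construction of the group of a code~\cite[Chapter~9]{BPR}.

\begin{Lemma}\label{index}
For each fixed point $o$ of $\epsilon=\mu(\bar e)$, there is an idempotent $e\in J(\XX)$ such that $f(e)=\bar e$ and $f(G_e)=U_o$. The subgroups $U_o$ form a conjugacy class in $G$, and their index is the class degree of $f$.
\end{Lemma}
\begin{proof}
Let $T\subseteq\ov{L(\XX)}$ be the closure of the semigroup of loops at $o$. It contains an element $w$ with $f(w)=\bar e$. By strong connectedness, it also contains an element $t\in J(\XX)$. Then $e=(wtw)^\omega$ lies in $T\cap J(\XX)$, and $f(e)=\bar e$ because $f(wtw)\in G$. Elements of $G_e$ have the same first and last edges as $e$, so $G_e\subseteq T$ and $f(G_e)\subseteq U_o$. Proposition~\ref{open} gives equality.

For fixed points $i,j$, let $U_{ij}=\{g\in G\mid(i,j)\in\mu(g)\}$. If $y$ labels a path from $i$ to $j$, then $\bar ey\bar e\in U_{ij}$, so these sets are non-empty. Also $U_{ij}U_{jk}\subseteq U_{ik}$. Choose $g_i\in U_{oi}$ and $g_i'\in U_{io}$. Then $g_ig_i'\in U_o$, so $g_i\inv\in g_i'U_o\subseteq U_{io}$. It follows that
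\[U_{ij}=g_i\inv U_og_j.\]
In particular, $(i,j)\in\epsilon$ if and only if $U_og_i=U_og_j$.

Every right coset of $U_o$ has the form $U_og_i$. Indeed, for $g\in G$ we have $(o,o)\in\mu(g)\epsilon\mu(g\inv)$, so $(o,i)\in\mu(g)\epsilon=\mu(g)$ for some fixed point $i$. Thus the groups $U_{ii}$ are exactly the conjugates of $U_o$. Moreover, $\epsilon$ restricts to an equivalence relation on the fixed points, with $d=[G:U_o]$ classes. Choose a representative of each class.

Take $y\in L(\YY)$ with $\mu(y)=\epsilon$, and fix a loop labeled $y$ at each representative. If $(i,j)\in\epsilon$, then $(i,k),(k,j)\in\epsilon$ for some representative $k$. So in any path labeled $y^5$, the middle part labeled $y^3$ can be rerouted to traverse one of these loops as its central third. The first edges of the loops give a transition block with $|B|=d$.

Conversely, let $(y,n,B)$ be a transition block. As $y$ is a factor of $\bar e$, we have $\epsilon=\rho\mu(y)\rho'$ for some relations $\rho,\rho'$. For each representative $k$, there is then a path labeled $y$ from some $i$ to some $j$, with $(k,i)\in\rho$ and $(j,k)\in\rho'$, whose $n$th edge is in $B$. If the paths for $k$ and $k'$ share this edge, then splicing them gives $(k,k')\in\epsilon$, so $k=k'$. Hence $|B|\geq d$.
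\end{proof}

Now let $f\colon\XX\to\YY$ be a factor code with $\XX$ any irreducible sofic shift. The Fischer cover $\kappa$ of $\XX$ is a finite-to-one code of degree one from an irreducible edge shift~\cite[Section~9.1]{LM}. By Proposition~\ref{inj} and Lemma~\ref{index}, $\kappa_*$ is an isomorphism. We define the class degree of $f$ to be that of $f\kappa$; for finite-to-one $f$ this is the degree of $f$. The groups $f(G_e)$ with $f(e)=\bar e$ form a conjugacy class of open subgroups of $G$, which we denote $[f]$. It coincides with $[f\kappa]$.

Two finite-to-one factor codes $f_i\colon\XX_i\to\YY$ are \emph{almost conjugate over $\YY$} if there are an irreducible shift of finite type $\WW$ and finite-to-one factor codes $\kappa_i\colon\WW\to\XX_i$, of degree one, with $f_1\kappa_1=f_2\kappa_2$.

\begin{Thm}\label{galois}
Let $\YY$ be an irreducible sofic shift, and consider factor codes onto $\YY$ from irreducible sofic shifts.
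\begin{enumerate}
\item The subgroups in $[f]$ have index equal to the class degree of $f$.
\item Every open subgroup of $G(\YY)$ belongs to $[f]$ for some finite-to-one $f$.
\item Finite-to-one codes $f_1,f_2$ satisfy $[f_1]=[f_2]$ if and only if they are almost conjugate over $\YY$.
\end{enumerate}
\end{Thm}
\begin{proof}
Part (1) is Lemma~\ref{index} applied to $f\kappa$.

For (2), let $U\leq G$ be open. Choose a homomorphism $\p\colon\wh{Y^+}\to S$, with $S$ finite, that recognizes $L(\YY)$ and satisfies $\ker(\p|_G)\leq U$. Letters act on subsets of $S$ by right multiplication. Let $\Gamma$ be the strongly connected component of $o=\p(U)$ in the resulting deterministic graph.

If $y$ labels a loop at $o$, then $\p(\bar ey)\in\p(U)$. So $\bar ey\in\ov{L(\YY)}$, and $y\in L(\YY)$. Conversely, $\bar e$ is a limit of labels of loops at $o$, so every word of $L(\YY)$ labels a path in $\Gamma$. Thus $\Gamma$ presents $\YY$. The labeling is finite-to-one because $\Gamma$ is deterministic, and
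\[U_o=\{g\in G\mid\p(U)\p(g)=\p(U)\}=U.\]

For (3), note that finite-to-one codes of degree one induce isomorphisms, by (1) and Proposition~\ref{inj}. This proves the `if' part. For the converse, passing to Fischer covers lets us assume that $\XX_i$ is the edge shift of a strongly connected graph $\Gamma_i$. By Lemma~\ref{index}, there are vertices $o_i$ of $\Gamma_i$ with $U_{o_1}=U_{o_2}=U$, say.

Form the product graph whose edges are the pairs of equally labeled edges, and let $\Gamma$ be the strongly connected component of $o=(o_1,o_2)$. A word labels a loop at $o$ exactly when it labels loops at both $o_1$ and $o_2$. Hence $\Gamma$ presents $\YY$, and $U_o=U$. Its edge shift $\WW$ is finite-to-one over $\YY$, so the projections $\kappa_i\colon\WW\to\XX_i$ are finite-to-one. Their images have entropy $h(\YY)=h(\XX_i)$, so they are onto~\cite[Corollary~4.4.9]{LM}. Finally, $(f_i)_*$ is injective, and the images of $(f_i)_*$ and $(f_i\kappa_i)_*$ have the same index. Therefore $(\kappa_i)_*$ is onto, and $\kappa_i$ has degree one by (1).
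\end{proof}

We end by returning to a general variety $\pv H$. The matrix technique in the next proof is standard for rational codes; compare~\cite{AS}.

\begin{Prop}\label{injH}
Let $f$ be a finite-to-one factor code on an irreducible sofic shift $\XX$, and define $\mu$ from the Fischer graph $\Gamma$ of $\XX$. If $\pv H$ is closed under extension and $\mu(Y^+)\in\ov{\pv H}$, then $f_*$ is injective.
\end{Prop}
\begin{proof}
Since the Fischer cover induces an isomorphism when $\pv H=\pv G$, Lemma~\ref{onto} lets us choose $e$ so that $G_e$ consists of limits of labels of loops at one vertex $o$. As $f\kappa$ is finite-to-one, a path in $\Gamma$ is determined by its endpoints and the image of its label under $f$~\cite[Theorem~8.1.16]{LM}.

Let $\p\colon X^+\to S$ be a homomorphism with $S\in\ov{\pv H}$, and adjoin a new zero to $S$. For $y\in Y^+$, let $\Phi(y)$ be the matrix whose $(i,j)$-entry is $\p(w)$ if $w$ labels a path from $i$ to $j$ with $f(w)=y$, and is $0$ if there is no such path. Each entry of a product of these matrices has at most one non-zero summand, and $\Phi$ is a homomorphism.

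Let $P$ be a subgroup of $\Phi(Y^+)$, with identity $E$. Taking supports maps $P$ to a subgroup of $\mu(Y^+)$. The kernel $P_0$ consists of the matrices having the same support $\epsilon$ as $E$. For each fixed point $k$ of $\epsilon$, the map $M\mapsto M_{kk}$ is a homomorphism $P_0\to S$. These maps separate the elements of $P_0$, since $M_{ij}=E_{ik}M_{kk}E_{kj}$ whenever $(i,k),(k,j)\in\epsilon$. Hence $P_0\in\pv H$, and so $P\in\pv H$.

Thus $\Phi$ extends to $\Fr(Y)$, and $\p(g)=\Phi(f(g))_{oo}$ for all $g\in G_e$. As $\p$ was arbitrary, $f(g)$ determines $g$.
\end{proof}

\begin{Rmk}
The hypothesis on $\mu$ cannot simply be omitted. Let $\pv H$ be the variety of $3$-groups. Take two vertices $0,1$, each with a loop labeled $a$, and join them by an edge labeled $b$ in each direction. The labeling is a two-to-one code from the edge shift onto $\{a,b\}^{\ZZ}$. Consider the loops at $0$ labeled $b^{3^m}ab^{3^m}$ and $b^{2\cdot3^m}ab^{2\cdot3^m}$, and let $p,q$ be respective accumulation points. Both map to $b^\omega ab^\omega$. If $e$ is a limit of loops at $0$, then $epe$ and $eqe$ are elements of $G_e$ with the same image. They are distinguished by counting, modulo $3$, the uses of the loop at $1$.
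\end{Rmk}

We do not determine $\ker f_*$ for finite-to-one codes when $\pv H$ is arbitrary.

\end{document}
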